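# A short proof of ill-posedness for the generalized Camassa–Holm equation in $B^s_{p,\infty}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yu and Zhu proved that the generalized Camassa–Holm equation has solutions that are discontinuous at $t=0$ in $B^s_{p,\infty}(\mathbb R)$, for all $1\le p\le\infty$ and $s>\max\{3/2,1+1/p\}$. We give a proof with no commutator estimate, no expansion of the solution in time, and no choice of time scale. The equation itself says that every time average of $u^{k+1}$ is one derivative smoother than $u$. Continuity at $t=0$ therefore forces $u_0^{k+1}$ to be a norm limit of smoother functions, which fails for a lacunary series. The argument applies for all $s>1+1/p$ and to an open dense set of data.

## 1. Introduction

Fix an integer $k\ge1$. Let $G(x)=\frac12e^{-|x|}$ be the kernel of $(1-\partial_x^2)^{-1}$. The generalized Camassa–Holm equation of Anco, da Silva and Freire [1] is

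$$
u_t+u^ku_x=F(u):=-G'*a-G*b,\qquad u(0)=u_0, \tag{1}
$$

where $x\in\mathbb R$ and

$$
a=\tfrac{2k-1}{2}u^{k-1}u_x^2+u^{k+1},\qquad b=\tfrac{k-1}{2}u^{k-2}u_x^3\quad(b=0\text{ if }k=1).
$$

The cases $k=1$ and $k=2$ are the Camassa–Holm and Novikov equations.

### Notation

Let $\Delta_{-1}=\chi(D)$ and $\Delta_j=\varphi(2^{-j}D)$, $j\ge0$, be the usual Littlewood–Paley blocks [2]. The functions $\chi$ and $\varphi$ are smooth, real and even. They are supported in $\{|\xi|\le\frac43\}$ and $\{\frac34\le|\xi|\le\frac83\}$ respectively, and $\chi(\xi)+\sum_{j\ge0}\varphi(2^{-j}\xi)=1$.

Fix $1\le p\le\infty$ and $s>1+1/p$. Write $B^\sigma=B^\sigma_{p,\infty}(\mathbb R)$ and

$$
\|f\|_{B^\sigma}=\sup_{j\ge-1}2^{j\sigma}\|\Delta_jf\|_{L^p},\qquad
[f]=\limsup_{j\to\infty}2^{js}\|\Delta_jf\|_{L^p}.
$$

Thus $[\,\cdot\,]$ is a seminorm on $B^s$. It is at most the norm, and it vanishes on $B^{s+1}$.

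A *solution* is a function $u\in C^1([0,T]\times\mathbb R)$, for some $T>0$, that satisfies (1) and $\sup_t\|u(t)\|_{B^s}<\infty$. This agrees with the usual distributional notion (see the Appendix). For $s>\max\{3/2,1+1/p\}$, Zhao, Li and Yan [8] proved that every $u_0\in B^s$ has a unique local solution, denoted $\mathbf S_t(u_0)$. Their result serves here only to define $\mathbf S_t$.

### The result

**Theorem.** *Let $k\ge1$, $1\le p\le\infty$ and $s>1+1/p$.*

**(a)** *If $u_0\in B^s$ and $[u_0^{k+1}]>0$, then there is $\varepsilon_0>0$ such that every solution of (1) satisfies*

$$
\limsup_{t\to0^+}\|u(t)-u_0\|_{B^s}\ge\varepsilon_0. \tag{2}
$$

**(b)** *Let $\widehat\phi\in C_c^\infty(\mathbb R)$ be even, nonnegative and not identically zero. Then*

$$
u_0(x)=\sum_{n\ge0}2^{-ns}\phi(x)\cos(\lambda_nx),\qquad \lambda_n=\tfrac{17}{12}2^n, \tag{3}
$$

*belongs to $B^s$ and satisfies $[u_0^{k+1}]>0$.*

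Taking $s>\max\{3/2,1+1/p\}$ and $u(t)=\mathbf S_t(u_0)$ gives the main theorem of Li, Yu and Zhu [6, Theorem 1.2], in its whole range and with the same datum. In the additional range $1+1/p<s\le3/2$, the statement applies to any solution. We do not discuss existence there.

### Previous results

Li, Yu and Zhu [5] first constructed data satisfying (2) in two cases: $k=1$ with $s>2+\max\{3/2,1+1/p\}$, and $k=p=2$ with $s>7/2$. In [6] they simplified the argument and reached all $k$, all $p$ and $s>\max\{3/2,1+1/p\}$. For $k=1$, Yu, Li and Zhu [7, Corollary 1.1] extended the range to $s>1+1/p$, using additional paraproduct estimates.

These proofs all expand $u(t)=u_0+t\,u_t(0)+\mathbf w(t)$. The simplest proof for general $k$ that we know is that of [6]. It uses:

1. a product law in $B^{s-2}$ and Lipschitz estimates for $F$;
2. the bounds $\|u(t)-u_0\|_{B^{s-1}}\lesssim t$ and $\|\mathbf w(t)\|_{B^{s-2}}\lesssim t^2$;
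3. a commutator estimate for $[\Delta_n,u_0^k]\partial_xu_0$;
4. a choice $t\approx\varepsilon2^{-n}$ that balances the main term against the remainder.

### What is new

Our proof uses none of these four ingredients. It needs only the two elementary facts about Besov spaces in Section 2, which the earlier proofs also rely on. Part (a) comes from integrating the equation once in time. Part (b) comes from a single inner product, for all $k$ and $p$ at once. The criterion in (a), and the resulting density of data satisfying (2), also appear to be new for this equation.

Several ideas are borrowed.

- Cheskidov and Shvydkoy [3] argued by contradiction at a fixed time, letting the frequency tend to infinity, for the periodic Euler equations.
- The smoothing of time averages parallels a familiar fact about semigroups: the integral of an orbit lies in the domain of the generator (compare [4]).
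- The datum (3) is from [6]. The conservation form of the transport term is used in [5], as is Fourier positivity in the case $k=p=2$.

## 2. Preliminaries

We use the following two standard facts. Both are proved in the Appendix.

$$
\|f\|_{B^{\sigma+1}}\simeq\|f\|_{B^\sigma}+\|f'\|_{B^\sigma}\qquad(\sigma\in\mathbb R), \tag{D}
$$

$$
\|fg\|_{B^\sigma}\le C\|f\|_{B^\sigma}\|g\|_{B^\sigma}\qquad(\sigma>1/p). \tag{A}
$$

They imply that **$F$ maps bounded subsets of $B^s$ to bounded subsets of $B^s$**. Indeed, if $u$ is bounded in $B^s$, then $a$ and $b$ are bounded in the algebra $B^{s-1}$. Since $G,G'\in L^1$ and $G''=G-\delta$, both

$$
F(u)=-G'*a-G*b\qquad\text{and}\qquad \partial_xF(u)=a-G*a-G'*b
$$

are bounded in $B^{s-1}$. Now apply (D).

All time integrals below are integrals of bounded continuous functions, taken pointwise in $x$. Minkowski's inequality, applied to each block, gives

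$$
\Big\|\int_0^tg(\tau)\,d\tau\Big\|_{B^\sigma}\le t\sup_{0\le\tau\le t}\|g(\tau)\|_{B^\sigma}.
$$

## 3. Proof of the theorem

### Part (a)

Let $u$ be a solution. For $0<t\le T$, put

$$
A_t=\frac1t\int_0^tu(\tau)^{k+1}\,d\tau .
$$

By (A), $A_t\in B^s$. Since $u^ku_x=\partial_x(u^{k+1})/(k+1)$, integrating (1) in time gives

$$
\partial_xA_t=\frac{k+1}{t}\Big(u_0-u(t)+\int_0^tF(u(\tau))\,d\tau\Big). \tag{4}
$$

The right side belongs to $B^s$. By (D), $A_t\in B^{s+1}$, so $[A_t]=0$. Hence

$$
[u_0^{k+1}]\le\|u_0^{k+1}-A_t\|_{B^s}\le\sup_{0\le\tau\le t}\|u_0^{k+1}-u(\tau)^{k+1}\|_{B^s}. \tag{5}
$$

By (A), the map $v\mapsto v^{k+1}$ is continuous on $B^s$. Choose $\varepsilon_0>0$ such that

$$
\|v-u_0\|_{B^s}<\varepsilon_0\quad\Longrightarrow\quad\|v^{k+1}-u_0^{k+1}\|_{B^s}\le\tfrac12[u_0^{k+1}].
$$

If (2) failed, then (5) with small $t$ would give $0<[u_0^{k+1}]\le\frac12[u_0^{k+1}]$, a contradiction. ∎

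### Part (b)

On the set $\frac43 2^n\le|\xi|\le\frac32 2^n$, the symbol of $\Delta_n$ equals $1$ and the symbols of all other blocks vanish. Since $\frac43<\frac{17}{12}<\frac32$, this set contains the spectrum of $h(x)\cos(\lambda_nx)$ whenever $\widehat h\in C_c^\infty$ and $n$ is large. Taking $h=\phi$ shows that a tail of the series (3) has $B^s$ norm at most $\|\phi\|_{L^p}$. The remaining finite sum is a Schwartz function, so $u_0\in B^s$.

Now take

$$
h(x)=\phi(x)^{k+1}\cos^k(\lambda_0x),\qquad e_j(x)=h(x)\cos(\lambda_jx).
$$

Then $h$ is real, $h(0)>0$, and $\Delta_je_j=e_j$ for large $j$.

The series (3) converges absolutely in $L^1\cap L^\infty$, so we may multiply out $u_0^{k+1}$ and integrate term by term. Every term has a nonnegative Fourier transform, and one of the terms is $2^{-js}e_j$. By Plancherel's theorem, every term has a nonnegative inner product with $e_j$. With $1/p+1/p'=1$, Hölder's inequality therefore gives, for large $j$,

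$$
\|h\|_{L^{p'}}\|\Delta_j(u_0^{k+1})\|_{L^p}\ \ge\ \int\Delta_j(u_0^{k+1})\,e_j\,dx\ =\ \int u_0^{k+1}e_j\,dx\ \ge\ 2^{-js}\int e_j^2\,dx .
$$

Since $h^2$ has compact spectrum, $\int e_j^2=\frac12\int h^2\,(1+\cos(2\lambda_jx))=\frac12\int h^2$ for large $j$. Thus

$$
2^{js}\|\Delta_j(u_0^{k+1})\|_{L^p}\ge c:=\frac{\|h\|_{L^2}^2}{2\|h\|_{L^{p'}}}>0\qquad\text{for all large }j, \tag{6}
$$

and $[u_0^{k+1}]\ge c$. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**Corollary 1.** *Conclusion (2) holds for all $u_0$ in an open dense subset of $B^s$, with $\varepsilon_0$ depending on $u_0$.*

*Proof.* The set $U=\{v\in B^s:[v^{k+1}]>0\}$ is open by (A). Let $N$ be the linear subspace $\{f\in B^s:[f]=0\}$, and let $w\in U$ be the function (3). For any $v\in B^s$, the map

$$
\theta\mapsto(v+\theta w)^{k+1}\bmod N
$$

is a polynomial with values in $B^s/N$. Its leading coefficient $w^{k+1}\bmod N$ is nonzero. So $v+\theta w\in U$ for all but at most $k+1$ real numbers $\theta$, and $U$ is dense. ∎

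The argument of [6] gives a lower bound at every small time, although its theorem states only (2). This too follows from (4), if one now couples time and frequency as in [6].

**Corollary 2.** *Every solution with the datum (3) satisfies $\liminf_{t\to0^+}\|u(t)-u_0\|_{B^s}>0$.*

*Proof.* By (1), $u_t$ is bounded in the algebra $B^{s-1}$, so $\|u_0^{k+1}-A_t\|_{B^{s-1}}\le Ct$. By (4) and (D), $t\|A_t\|_{B^{s+1}}\le C(\|u(t)-u_0\|_{B^s}+t)$. Writing $u_0^{k+1}=(u_0^{k+1}-A_t)+A_t$ in (6) gives, for all large $j$ and all $t\in(0,T]$,

$$
c\le C\,2^jt+\frac{C}{2^jt}\big(\|u(t)-u_0\|_{B^s}+t\big).
$$

For small $t$, choose $j$ with $c/4<C2^jt\le c/2$. Then $\|u(t)-u_0\|_{B^s}+t\ge c^2/(8C^2)$. ∎

**Other equations.** The proofs are unchanged if $a$ and $b$ are arbitrary polynomials in $(u,u_x)$ without constant term. This covers the Degasperis–Procesi equation ($k=1$, $a=\frac32u^2$, $b=0$) and the generalized Burgers equations ($a=b=0$).

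## Appendix: proofs of the standard facts

We use the uniform $L^p$ boundedness of the blocks, which follows from Young's inequality, and Bernstein's inequalities [2, Lemma 2.1]:

$$
\|\Delta_jf\|_{L^\infty}\le C2^{j/p}\|\Delta_jf\|_{L^p},\qquad
\|\Delta_jf'\|_{L^p}\le C2^j\|\Delta_jf\|_{L^p}\qquad(j\ge-1),
$$

$$
2^j\|\Delta_jf\|_{L^p}\le C\|\Delta_jf'\|_{L^p}\qquad(j\ge0).
$$

**Proof of (D).** This is immediate from the last two inequalities.

**Proof of (A).** For $j\ge0$, let $f_j=\sum_{i<j}\Delta_if$, and define $g_j$ in the same way. Since $\sigma>1/p$, summing geometric series gives

$$
\|f\|_{L^p}+\|f\|_{L^\infty}+\|f_j\|_{L^\infty}+2^{j\sigma}\|f-f_j\|_{L^p}\le C\|f\|_{B^\sigma},
$$

and likewise for $g$. The spectrum of $f_jg_j$ lies in $|\xi|\le\frac83 2^j$, while the symbol of $\Delta_{j+2}$ is supported in $|\xi|\ge3\cdot2^j$. So $\Delta_{j+2}(f_jg_j)=0$, and

$$
\|\Delta_{j+2}(fg)\|_{L^p}\le C\|(f-f_j)g+f_j(g-g_j)\|_{L^p}\le C2^{-j\sigma}\|f\|_{B^\sigma}\|g\|_{B^\sigma}.
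$$

The three lowest blocks of $fg$ are bounded in $L^p$ by $C\|f\|_{L^p}\|g\|_{L^\infty}$.

**Distributional solutions are solutions in our sense.** Let $u\in L^\infty(0,T;B^s)\cap C([0,T];\mathcal S')$ solve (1) in distributions. The functions $\Delta_ju$ and $\Delta_ju_x$ are continuous in $t$ for each $x$. By Fatou's lemma, the $B^s$ bound therefore holds at every $t$.

By Bernstein's inequalities, each of these functions is Lipschitz in $x$ uniformly in $t$, hence jointly continuous, and is bounded by $C2^{-j(s-1-1/p)}$. Summing over $j$ shows that $u$ and $u_x$ are bounded and continuous. The same holds for $F(u)$ by dominated convergence, and then for $u_t$ by (1).
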